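# Babson's multicolored Sperner theorem by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babson proved Meunier's conjecture on several Sperner colorings of one subdivided simplex. We deduce the full theorem from one application of the ordinary Sperner lemma and one of the pigeonhole principle. The same argument determines exactly which notions of "many colors" can be forced in all the colorings at once.

## 1. The theorem and its known proofs

Let $N=\{0,\dots,d\}$, and let $\Delta$ be the simplex with vertex set $N$. Let $K$ be a subdivision of $\Delta$, with faces regarded as sets of vertices. The *carrier* $f(\sigma)\subseteq N$ of a face $\sigma$ is the vertex set of the smallest face of $\Delta$ containing $\sigma$.

As in [2], the subdivision need not be linear. We require only a finite simplicial complex $K$ and a homeomorphism $|K|\to\Delta$ that takes the relative interior of each nonempty face $\sigma$ into the relative interior of the face spanned by $f(\sigma)$.

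A *Sperner coloring* gives each vertex $v$ of $K$ a color $c(v)\in f(\{v\})$. Hence $c(\sigma)\subseteq f(\sigma)$ for every face $\sigma$. Throughout, $I$ is a nonempty finite set.

**Theorem 1** (Babson [2]). *Let $(c_i)_{i\in I}$ be Sperner colorings of $K$, and let $(m_i)_{i\in I}$ be nonnegative integers with sum $d$. Then some face $\sigma$ of $K$ satisfies*
$$|c_i(\sigma)|>m_i\quad\text{for all } i\in I,\qquad\text{and}\qquad \bigcup_{i\in I}c_i(\sigma)=N .$$

I know of four earlier proofs.

1. **Babson** [2] maps a counterexample into a subspace of a product of simplices, then into a join of skeleta, and then into $\partial\Delta$. This contradicts a degree computation.

2. **Frick, Houston-Edwards and Meunier** [3, §6] gave the simplest of the four, using an averaging technique that goes back to Gale [4]. Extend each $c_i$ to a piecewise linear self-map of $\Delta$, and average these maps with weights
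$$\alpha_i=\frac{m_i+1/|I|}{d+1}.$$
The average maps each face of $\Delta$ into itself. Such maps are surjective, by degree theory or by path-following in general position [3, §5]. At a preimage of the barycenter, $c_i$ distributes mass $\alpha_i$ and puts at most $1/(d+1)$ on each color, so it uses more than $m_i$ colors.

3. **Meunier and Su** [5, §2] triangulate a product of two simplices and apply the surjectivity theorem to that polytope.

4. **Meunier and Su** [5, §3] also obtain the inequalities $|c_i(\sigma)|>m_i$ from a multilabeled version of Fan's lemma. They prove that version by labeling a barycentric subdivision with signed alternation numbers, following Alishahi [1]. A reduction from Sperner's lemma to Fan's lemma then transfers the result from the sphere to the simplex.

The surjectivity theorem is still the basic tool in recent work on related results, such as [6].

**What is new.** Section 3 reduces Theorem 1 directly to the ordinary Sperner lemma, in every dimension and including the condition on the union. To my knowledge, such a reduction was known only for two colorings of a triangle, by a table of color pairs [3, §3]. The characterization in Theorem 2 also appears to be new.

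Two ideas are borrowed. Letting each vertex be labeled by an "owner" is the method of Simmons and Su [8]. Selecting, for each face, a coloring that falls short on it is a step in the proof of the multilabeled Fan lemma [5, Theorem 3.1]. The new observation is that the selected coloring may label the face with *any one of its own colors*, after which the pigeonhole principle finishes the proof.

## 2. Sperner's lemma

We include the classical proof so that the paper is self-contained.

**Sperner's lemma** [7]. *For any Sperner coloring of a subdivision of $\Delta$, the number of $d$-dimensional faces carrying all $d+1$ colors is odd.*

*Proof.* Use induction on $d$, the case $d=0$ being trivial. Call a $(d-1)$-face a *door* if its colors are $0,\dots,d-1$. A $d$-face has one door if it carries all colors, and zero or two doors otherwise. A door lies in one $d$-face if it is in the boundary of $\Delta$, and in two otherwise. So the number of fully colored $d$-faces has the same parity as the number of boundary doors. By the Sperner condition, the boundary doors are exactly the fully colored $(d-1)$-faces in the facet spanned by $0,\dots,d-1$. Their number is odd by induction. ∎

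Apply the lemma to the barycentric subdivision of $K$. Its vertices are the nonempty faces $\sigma$ of $K$, the vertex $\sigma$ has carrier $f(\sigma)$, and its faces are the chains under inclusion. The lemma therefore gives:

> **(S)** If every nonempty face $\sigma$ of $K$ has a label in $f(\sigma)$, then some chain $\sigma_0\subsetneq\dots\subsetneq\sigma_d$ of nonempty faces carries all $d+1$ labels.

Nothing here requires a linear subdivision. The "one or two $d$-faces" property holds in every triangulated $d$-manifold with boundary. The given homeomorphism $|K|\to\Delta$ also serves for the barycentric subdivision, because the open simplex of a chain lies in the open simplex of its largest member.

## 3. Proof of Theorem 1

Say that $i\in I$ is *short* on a face $\sigma$ if $|c_i(\sigma)|\le m_i$.

Give each nonempty face $\sigma$ an *owner* $i\in I$, choosing one that is short on $\sigma$ if there is one. Label $\sigma$ with any color from its owner's set $c_i(\sigma)\subseteq f(\sigma)$. By (S), some chain $\sigma_0\subsetneq\dots\subsetneq\sigma_d$ carries all $d+1$ labels. In particular, $\bigcup_i c_i(\sigma_d)=N$.

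Since $d+1>\sum_i m_i$, some $j$ owns more than $m_j$ faces of the chain. Let $\tau$ be the largest of these faces. Their labels are distinct and all lie in $c_j(\tau)$, so $j$ is not short on $\tau$. But $j$ owns $\tau$, so no index is short on $\tau$. Hence no index is short on $\sigma_d\supseteq\tau$, and $\sigma_d$ is the required face. ∎

### Comparison with the averaging proof

The averaging proof is also short once the surjectivity theorem is granted. However, the averaged map is generally not induced by a coloring, so Sperner's lemma does not apply to it directly. Its surjectivity is a separate step, proved by degree theory, by a limit over finer triangulations, or by geometric path-following with a perturbation.

The proof above removes that step, together with the piecewise linear extensions and the choice of weights. It also needs none of the products, joins, antipodal spheres or alternation numbers of the other proofs.

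Its only input is Sperner's lemma, whose existence statement is the case $|I|=1$ of Theorem 1. Every proof of the theorem must establish at least that much. The passage from one coloring to many is the single count $d+1>\sum_i m_i$.

## 4. Two complements

The proof of Theorem 1 is complete. This section shows that the same labeling gives more.

### 4.1. Exactly what can be forced

Replace "at most $m_i$ colors" by an arbitrary notion of a small set of colors.

**Theorem 2.** *For each $i\in I$, let $L_i$ be a nonempty family of subsets of $N$ that is closed under taking subsets. The following are equivalent.*

*(a) There is no choice of sets $A_i\in L_i$ with $\bigcup_{i\in I} A_i=N$.*

*(b) For every subdivision $K$ of $\Delta$ and all Sperner colorings $(c_i)_{i\in I}$ of $K$, some face $\sigma$ satisfies $c_i(\sigma)\notin L_i$ for all $i$, and $\bigcup_i c_i(\sigma)=N$.*

Theorem 1 is the implication (a)⇒(b) for $L_i=\{A\subseteq N:|A|\le m_i\}$.

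*Proof.* Assume (a). Say that $i$ is short on $\sigma$ if $c_i(\sigma)\in L_i$, and choose owners, labels and a chain as in Section 3. Again $\bigcup_i c_i(\sigma_d)=N$.

Let $A_i$ be the set of labels of the faces in the chain owned by $i$. These sets cover $N$, so $A_j\notin L_j$ for some $j$. In particular $A_j\neq\emptyset$. The largest face $\tau$ in the chain owned by $j$ satisfies $c_j(\tau)\supseteq A_j$, so $j$ is not short on $\tau$. Hence no index is short on $\tau$, and none is short on $\sigma_d$. This proves (b).

Conversely, suppose $N=\bigcup_i A_i$ with $A_i\in L_i$. Let $K$ be the barycentric subdivision of $\Delta$, whose vertices are the nonempty sets $S\subseteq N$. Choose $c_i(S)\in S$, taking it in $A_i$ whenever $S$ meets $A_i$. These are Sperner colorings.

A nonempty face $\sigma$ of $K$ is a chain of sets. Its smallest member meets some $A_i$, so all its members meet that $A_i$. Thus $c_i(\sigma)\subseteq A_i$, which gives $c_i(\sigma)\in L_i$. So (b) fails. ∎

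For example, let $N$ be the four cells of a $2\times2$ array. Let $L_1$ consist of the sets contained in a row, and $L_2$ of the sets contained in a column. A row and a column never cover $N$. So some face has $c_1$-colors in both rows and $c_2$-colors in both columns.

The mass comparison in the averaging proof cannot give this, even if the barycenter is replaced by another target point. Some row and some column each have mass at least $1/2$, so the comparison would require both weights to exceed $1/2$.

### 4.2. Connectivity

Babson asks whether the face in Theorem 1 can be chosen so that the hypergraph with edges $c_i(\sigma)$ is connected. The averaging method gives a positive answer through the following stronger statement. It appears in [3, §4] when all $m_i=1$, and the weights $\alpha_i$ give it in general. We show that it too follows from one application of (S).

For $J\subseteq I$, write $c_J(\sigma)=\bigcup_{i\in J}c_i(\sigma)$ and $m_J=\sum_{i\in J}m_i$.

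**Theorem 3.** *Under the hypotheses of Theorem 1, some face $\sigma$ satisfies $|c_J(\sigma)|>m_J$ for every nonempty $J\subseteq I$.*

*Proof.* Suppose not. For each nonempty face $\sigma$, choose an inclusion-minimal nonempty $J$ with $|c_J(\sigma)|\le m_J$, and label $\sigma$ with any color in $c_J(\sigma)$. Take a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_d$ from (S). Let $J_t$ be the set chosen for $\sigma_t$, and put
$$B_t=c_{J_t}(\sigma_t),\qquad R_t=J_t\cap\bigcup_{s>t}J_s .$$
The sets $B_t$ cover $N$. Since the faces increase, $c_{R_t}(\sigma_t)\subseteq\bigcup_{s>t}B_s$. Therefore
$$\Bigl|B_t\setminus\bigcup_{s>t}B_s\Bigr|\;\le\;|c_{J_t}(\sigma_t)|-|c_{R_t}(\sigma_t)|\;\le\; m_{J_t\setminus R_t}.$$
To check the second inequality, note that both of its sides vanish if $R_t=J_t$. Otherwise $|c_{R_t}(\sigma_t)|\ge m_{R_t}$, either because $R_t$ is empty or by the minimality of $J_t$, while $|c_{J_t}(\sigma_t)|\le m_{J_t}$.

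The sets $J_t\setminus R_t$ are pairwise disjoint. Summing over $t$ gives $d+1\le m_I=d$, a contradiction. ∎

Taking $J=\{i\}$ and $J=I$ shows that this face satisfies Theorem 1. Its hypergraph is also connected. Otherwise $I$ would split into nonempty parts $J,J'$ with $c_J(\sigma)$ and $c_{J'}(\sigma)$ disjoint, and then
$$d+1\ge(m_J+1)+(m_{J'}+1)=d+2.$$

## References

Section and theorem numbers for [3] and [5] refer to the arXiv versions.

[1] M. Alishahi, *Colorful subhypergraphs in uniform hypergraphs*, Electron. J. Combin. 24 (2017).

[2] E. Babson, *Meunier Conjecture*, arXiv:1209.0102 (2012).

[3] F. Frick, K. Houston-Edwards and F. Meunier, *Achieving rental harmony with a secretive roommate*, Amer. Math. Monthly 126 (2019), 18–32; arXiv:1702.07325.

[4] D. Gale, *Equilibrium in a discrete exchange economy with money*, Internat. J. Game Theory 13 (1984), 61–64.

[5] F. Meunier and F. E. Su, *Multilabeled versions of Sperner's and Fan's lemmas and applications*, SIAM J. Appl. Algebra Geom. 3 (2019), 391–411; arXiv:1801.02044.

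[6] P. Soberón, *KKM theorems and discrete geometry beyond matroids*, arXiv:2606.16832 (2026).

[7] E. Sperner, *Neuer Beweis für die Invarianz der Dimensionszahl und des Gebietes*, Abh. Math. Sem. Univ. Hamburg 6 (1928), 265–272.

[8] F. E. Su, *Rental harmony: Sperner's lemma in fair division*, Amer. Math. Monthly 106 (1999), 930–942.
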